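\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hL}{\widehat L}
\newcommand{\bo}{\bar\omega}

\begin{document}

\title[Quasi-finite index in Thompson's group $F$]{Quasi-finite index is decidable in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recall that a subgroup $H$ of a group $G$ has quasi-finite index if only finitely many subgroups of $G$ contain $H$. Thompson's group $F$ has many such subgroups of infinite index. In 2016, Golan and Sapir asked for an algorithm which decides whether a finite subset of $F$ generates a subgroup of quasi-finite index. We give such an algorithm. It rests on a characterization of these subgroups in terms of the abelianizations of finitely many closed subgroups of $F$. We also prove that a finitely generated subgroup of $F$ has quasi-finite index as soon as its overgroups satisfy the descending chain condition.
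\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ has \emph{quasi-finite index} if it has finitely many overgroups, that is, if the interval between $H$ and $G$ in the lattice of subgroups is finite. Subgroups of finite index and maximal subgroups are the basic examples.

Thompson's group $F$ has many further examples. Recall that $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints lie in $\D=\Z[\frac12]\cap(0,1)$. Savchuk \cite{Sav} proved that the stabilizer of a point of $(0,1)$ is maximal in $F$. Golan and Sapir \cite{GS1} showed that the overgroups of Jones' subgroup form a chain with three elements, and that those of the stabilizer of a finite subset of $\D$ form a finite Boolean lattice. They then asked whether there is an algorithm which checks if a finite subset of $F$ generates a maximal subgroup, or a subgroup of quasi-finite index \cite[Problem 8.4]{GS2}.

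Much has been learned since then, mostly by means of the \emph{closure} $\Cl(H)$ of a subgroup $H$. This is the group of all functions in $F$ which coincide piecewise with functions in $H$, and $H$ is \emph{closed} if $H=\Cl(H)$. Golan solved the generation problem in $F$ \cite{G1} and proved that maximal subgroups of infinite index are closed \cite{G3}. She also determined the finiteness properties of finitely generated closed subgroups with finitely many orbits on $\D$ \cite{G4}. Very recently she announced an algorithm for maximality, to appear in a paper in preparation (see the introduction of \cite{G5}). To our knowledge, the question about quasi-finite index has remained open. We answer it.

\begin{theorem}\label{thm:alg}
There is an algorithm which, given a finite subset $X$ of $F$, decides whether $\la X\ra$ has quasi-finite index in $F$.
\end{theorem}

The closed overgroups of a subgroup are easy to control. The difficulty is that neither the subgroup nor its overgroups need be closed. Theorem \ref{thm:alg} follows from a criterion which reduces the problem to closed groups nevertheless. To state it we need some notation.

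Let $H\le F$. An interval $[\alpha,\beta]$ with $\alpha<\beta$ is a \emph{gap} of a set $Z$ if $Z\cap[\alpha,\beta]=\{\alpha,\beta\}$. A \emph{block} of $H$ is one of the following: the interval $[0,1]$, a singleton $\{a\}$ with $a\in\D$, or a gap of a closed $H$-invariant subset of $[0,1]$ without isolated points. Note that two $H$-translates of a block are equal or disjoint. For a closed interval $J$, possibly a point, let $H_J$ be its setwise stabilizer in $H$. Let $N_J$ be the group of all functions in $F$ which are trivial on a neighborhood of $J$. We put
$$H^J=H_JN_J\le F_J.$$
Thus $H^J$ records the germs of $H_J$ along $J$, and $H^{[0,1]}=H$.

\begin{theorem}\label{thm:main}
For a finitely generated subgroup $H$ of $F$ the following are equivalent.
\begin{enumerate}
\item $H$ has quasi-finite index in $F$.
\item There is no infinite strictly descending chain of overgroups of $H$.
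\item $H$ has finitely many orbits on $\D$, and the following holds for every block $J$ of $H$. If $E\le F_J$ is closed, is normalized by $H^J$ and contains a finite index subgroup of $H^J$, then the image of $H^J\cap E$ in $E/[E,E]$ has finite index.
\end{enumerate}
\end{theorem}

We will see that in (3) it suffices to test finitely many pairs $(J,E)$, that these can be computed, and that each test compares the ranks of two integer matrices. The algorithm does not list the overgroups of $H$, and it does not use a solution of the membership problem in $H$. Note that the descending chain condition in (2) cannot be replaced by the ascending one, since $F$ has $2$-generated normal subgroups with infinite cyclic quotient \cite{G2}.

Our method also gives a short proof of the result announced in \cite{G5}. We include it, so that both parts of the problem of Golan and Sapir are covered.

\begin{corollary}\label{cor:max}
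It is decidable whether a finite subset of $F$ generates a maximal subgroup.
\end{corollary}

The proof of Theorem \ref{thm:main} is an induction on blocks, passing from an interval to the gaps of the minimal sets inside it. For closed subgroups, a reduction of this kind was used in \cite{G4}. We enlarge each overgroup $L$ to a group $\hL\le \Cl(L)$ by allowing cuts only outside these gaps, and only where the two pieces have the same germ. By induction there are finitely many possibilities for $\hL$. In Section \ref{sec:wide} we show that $L$ contains a normal subgroup of $\hL$ with virtually nilpotent quotient. Hence infinitely many overgroups can only come from a homomorphism of a finite index subgroup of $\hL$ to $\Q$. The main point is that every such homomorphism extends to the closure of its domain, where condition (3) applies.

\section{Preliminaries}

\subsection{Pairs of branches and the closure}

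We refer to \cite{CFP} for basic facts about $F$. In particular, $[F,F]$ is simple, $F/[F,F]\cong\Z^2$, and every finite index subgroup contains $[F,F]$. Groups act on the right and $g^h=h^{-1}gh$. For $L\le F$ and $U\subseteq[0,1]$, we denote by $L[U]$ the group of elements of $L$ which are trivial outside a compact subset of $U$.

For a finite binary word $u$, let $[u]$ be the interval of numbers which have a binary expansion beginning with $u$. A function \emph{has the pair of branches} $u\to v$ if it maps $[u]$ linearly onto $[v]$. A \emph{tree-diagram} of $g\in F$ is a pair $(T_+,T_-)$ of finite binary trees, with leaves $u_1,\dots,u_m$ and $v_1,\dots,v_m$ from left to right, such that $g$ has all the pairs of branches $u_i\to v_i$.

A \emph{congruence} is an equivalence relation $\sim$ on finite binary words such that $u\sim v$ implies $uw\sim vw$. A tree-diagram is \emph{compatible} with $\sim$ if $u_i\sim v_i$ for all $i$. The functions which have a compatible tree-diagram form a closed subgroup $F(\sim)$. As in \cite{G2}, a subgroup $H$ defines a congruence $\sim_H$, where $u\sim_Hv$ if some element of $H$ has the pair of branches $u\to v$. Then $\Cl(H)=F(\sim_H)$. The groups $H$ and $\Cl(H)$ have the same orbits, and the same germs at every point outside $\D$. Given a finite generating set of $H$, membership in $\Cl(H)$ is decidable \cite{G1}.

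Suppose that $g$ fixes $z$, and that either $z$ is dyadic or $g$ is trivial near $z$. The \emph{cut} $g_{<z}\in F$ is the function which equals $g$ on $[0,z]$ and is trivial on $[z,1]$. Each $g$ has only finitely many cuts. Suppose that $0=z_0<\dots<z_m=1$, that $g$ agrees with $h_i\in F$ on $[z_{i-1},z_i]$, and that for $0<i<m$ either $z_i$ is dyadic or $h_i$ and $h_{i+1}$ agree near $z_i$. Evaluating both sides on each $[z_{i-1},z_i]$ gives
\begin{equation}\label{eq:cuts}
g=(h_1h_2^{-1})_{<z_1}\,(h_2h_3^{-1})_{<z_2}\cdots(h_{m-1}h_m^{-1})_{<z_{m-1}}\,h_m .
\end{equation}

\subsection{Orbit-finite subgroups}

We call a subgroup of $F$ \emph{orbit-finite} if it is finitely generated and has finitely many orbits on $\D$. This property passes to finite index subgroups and to finitely generated overgroups.

Let $H$ be generated by a finite set $X=X^{-1}$, and fix a tree-diagram for each $s\in X$. If $v\to v'$ is a pair of branches of the diagram of $s$, we call $vw\to v'w$ an \emph{$s$-move}. Let $\approx$ be the congruence generated by these moves. It is contained in $\sim_H$, and $F(\approx)=\Cl(H)$. The next proof uses the first stage of the construction of the core of $H$ (see \cite{GS1,G1}).

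\begin{lemma}\label{lem:orbits}
$H$ is orbit-finite if and only if $\approx$ has finitely many classes. One can decide whether this is so, and if it is, compute the classes. If it is not, then $H$ has an infinite strictly descending chain of overgroups.
\end{lemma}

\begin{proof}
Take a finite binary tree which contains all trees of the chosen diagrams, and identify $v$ with $v'$ for each of their pairs of branches. Then repeatedly fold edges with the same label and the same initial vertex. In the resulting finite graph each vertex has two outgoing edges or none. Attach an infinite binary tree to each vertex of the second kind. Two words lead from the root to the same vertex exactly when they are $\approx$-equivalent.

If no tree was attached, there are finitely many classes. Every dyadic point is the left endpoint of some $[u]$, so $H$ is orbit-finite.

Otherwise there is a word $u$ such that the words $uw$ are pairwise inequivalent. Suppose that $h\in H$ takes $.uw1$ to $.uw'1$. For large $k$, the letters of $h$ carry $uw10^k$ by moves to a word $uw'10^l$, and so $w=w'$. Thus distinct dyadic points in the interior of $[u]$ lie in distinct orbits. For $m\ge1$ let $V_m=[u10^m]$ and $K_m=\la H,F[V_m]\ra$. The group $K_{m+1}$ preserves the set $(V_{m+1}\cap\D)H$, while $F[V_m]$ does not. Hence $K_m>K_{m+1}$ for all $m$.
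\end{proof}

For the rest of this section $H$ is orbit-finite. Then $H$ has finitely many fixed points, since points separated by a fixed point lie in distinct orbits. The fixed points are rational and can be computed from $X$. Also, if $x=.pq^{\infty}$ is rational, then $pq^i\approx pq^j$ for some $i<j$. Therefore:
\begin{equation}\label{eq:slope}
\parbox{0.82\textwidth}{for every rational $x\in(0,1)$ and each side of $x$, some element of $H$ fixes $x$ and has non-trivial slope on that side.}
\end{equation}

Choose a representative in each class of $\approx$, and let $\bar u$ be the representative of $u$. For each representative $p$ and each digit $\epsilon$, choose $r_{p,\epsilon}\in H$ with the pair of branches $p\epsilon\to\overline{p\epsilon}$. Define $k_u\in H$ by $k_\emptyset=1$ and $k_{u\epsilon}=k_ur_{\bar u,\epsilon}$. Then $k_u$ has the pair of branches $u\to\bar u$, and $k_v^{-1}k_{vw}$ depends only on $\bar v$ and $w$.

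\begin{lemma}\label{lem:cuts}
One can compute a finite set $Y\subseteq H$ with the following property. If $h\in H$ is trivial near an irrational point $z$, then $h_{<z}$ is a product of $H$-conjugates of cuts $y_{<z'}$, where $y\in Y$, $z'\in zH$ and $y$ is trivial near $z'$.
\end{lemma}

\begin{proof}
Let $Y$ consist of the elements $k_v^{-1}sk_{v'}$, where $s\in X$ and $v\to v'$ is a pair of branches of the diagram of $s$. For any $s$-move $u\to u'$, the element $k_u^{-1}sk_{u'}$ is then an $H$-conjugate of an element of $Y$, and it is trivial on $[\bar u]$. Write $h=s_1\cdots s_m$ with $s_i\in X$. If $u_0$ is a long enough prefix of the expansion of $z$, there are $s_i$-moves $u_{i-1}\to u_i$ with $u_m=u_0$. We have
$$k_{u_0}^{-1}hk_{u_0}=\prod_{i=1}^m k_{u_{i-1}}^{-1}s_ik_{u_i}.$$
So $h$ is a product of conjugates of elements of $Y$, each of which is trivial on $[u_0]$. It remains to cut each factor at $z$.
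\end{proof}

\subsection{Blocks}

\begin{lemma}\label{lem:blocks}
An orbit-finite group $H$ has finitely many orbits of blocks, and all blocks have rational endpoints. For every block $J$ the group $H^J$ is orbit-finite. One can compute representatives $J$ of the orbits of blocks, a finite subset of $H_J$ which generates $H^J$ modulo $N_J$, and a finite generating set of $H^J$. One can also compute the orbits of $H$ on $\D$.
\end{lemma}

\begin{proof}
Let $Z$ be closed, $H$-invariant and without isolated points. Call a word $u$ \emph{alive} if the interior of $[u]$ meets $Z$. The alive words form a union of $\approx$-classes, prefixes of alive words are alive, and each alive word has two incomparable alive extensions. The set $Z$ consists of the numbers which have an expansion all of whose prefixes are alive. Conversely, every union of classes with these two properties defines in this way a closed invariant set without isolated points. So there are finitely many sets $Z$, and we can list them.

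Let $\mathcal P$ be the family of all gaps of one such $Z$, or the family of all singletons in $\D$. For $P\in\mathcal P$ there is a unique word $u=u(P)$ such that $P$ lies in the interior of $[u]$ and contains its midpoint. Given $u$, there is at most one $P\in\mathcal P$ with $u(P)=u$, and it can be computed. Indeed, in the case of gaps its endpoints are obtained by following the rightmost alive path from $u0$ and the leftmost alive path from $u1$. Both paths are eventually periodic, so the endpoints are rational. Put $k_P=k_{u(P)}$ and $\bar P=Pk_P$. Since $u(\bar P)=\overline{u(P)}$, the blocks $\bar P$ form a finite set $\mathcal P_0$.

For $P\in\mathcal P$ and $s\in X$, the element $e(P,s)=k_P^{-1}sk_{Ps}$ takes $\bar P$ to $\overline{Ps}$. If $u(P)$ is at least as long as all branches of the chosen diagrams, then $u(P)\to u(Ps)$ is an $s$-move, and $e(P,s)\in N_{\bar P}$. Regard the finitely many remaining elements $e(P,s)$ as the edges of a graph on $\mathcal P_0$. For $h=s_1\cdots s_m$ and $P_i=Ps_1\cdots s_i$ we have $k_P^{-1}hk_{Ph}=\prod_i e(P_{i-1},s_i)$. It follows that the components of the graph correspond to the orbits of $H$ on $\mathcal P$. It also follows that for $J\in\mathcal P_0$, the products along a generating set of loops at $J$ generate $H^J$ modulo $N_J$.

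Write $J=[\alpha,\beta]$. By \eqref{eq:slope}, one of these products, say $f$, has non-trivial slope on the left of $\alpha$. Choose a dyadic $c<\alpha$ such that $f$ has no fixed point in $[c,\alpha)$. The conjugates of $F[[0,c]]\cong F$ by the powers of $f$ exhaust $F[[0,\alpha)]$. The same argument applies on the right of $\beta$, and we obtain a finite generating set of $H^J$. Finally, $H^J$ has two orbits on $\D\setminus J$. It has finitely many orbits on $\D\cap J$, because an element of $H$ which takes a point of $J$ into $J$ belongs to $H_J$.
\end{proof}

\subsection{Closed overgroups}

The closure of a finitely generated subgroup is finitely generated by \cite{GS3}. We need the following effective version.

\begin{lemma}\label{lem:closed}
An orbit-finite group $H$ has finitely many closed overgroups. They are finitely generated, and one can compute a list of finite generating sets for them.
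\end{lemma}

\begin{proof}
We begin with $\Cl(H)$. By \eqref{eq:cuts} it is generated by $H$ and the cuts $h_{<a}$, where $a$ runs over representatives of the orbits on $\D$ and $h\in H$ fixes $a$. The map $h\mapsto h_{<a}$ is a homomorphism on the stabilizer of $a$. By Lemma \ref{lem:blocks}, this stabilizer is generated by a computable finite set together with elements which are trivial near $a$. For the latter, $h_{<a}=h_{<z}$ for an irrational $z$ close to $a$, so Lemma \ref{lem:cuts} applies. This gives a finite generating set of $\Cl(H)$.

The closed overgroups of $H$ are the groups $F(\sim)$, where $\sim$ is one of the finitely many congruences containing $\approx$. Fix such a congruence. Say that $b,c\in\D\cup\{0,1\}$ are \emph{left matched} if $[0,b]$ and $[0,c]$ have subdivisions $[u_1],\dots,[u_m]$ and $[v_1],\dots,[v_m]$, listed from left to right, with $u_i\sim v_i$ for all $i$ (we allow $m=0$). Passing to common refinements shows that this is an equivalence relation, and points in the same $H$-orbit are left matched. By induction on $m$, it is the smallest equivalence relation which contains the orbit relation and satisfies the following rule: if $u\sim v$ and the left endpoints of $[u]$ and $[v]$ are related, then so are their right endpoints. There are finitely many orbits, and the orbits of the endpoints of $[u]$ depend only on $\bar u$. So the relation can be computed. The same holds for the symmetric notion of \emph{right matched} points.

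Now $u\to v$ occurs in some tree-diagram compatible with $\sim$ if and only if $u\sim v$, the left endpoints of $[u],[v]$ are left matched, and their right endpoints are right matched. This condition is decidable and depends only on $(\bar u,\bar v)$. For each pair of representatives which satisfies it, find such a tree-diagram by exhaustive search. If $W$ is the resulting finite set of functions, then $F(\sim)=\Cl(\la H,W\ra)$, and the first paragraph applies.
\end{proof}

\section{Homomorphisms which extend to the closure}

Let $L$ be orbit-finite, and let $\approx$ be the congruence defined by a finite generating set of $L$. For $g\in\Cl(L)$ choose a tree-diagram $(T_+,T_-)$ compatible with $\approx$. In the free abelian group on the class representatives, put
$$\theta_L(g)=\sum_{u\text{ inner vertex of }T_+}\bar u\ -\sum_{u\text{ inner vertex of }T_-}\bar u .$$
Adding a common caret to the diagram does not change this element. Hence $\theta_L$ is a well defined computable homomorphism on $\Cl(L)$. It is a version of the map by which Guba and Sapir describe the abelianization of a diagram group \cite{GuS}.

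\begin{definition}
Let $L\le F$ and let $A$ be an abelian group. A homomorphism $\varphi\colon L\to A$ is \emph{local} if there are maps $\varphi_b\colon L\to A$, for $b\in\D\cup\{0,1\}$, such that $\varphi_0=0$, $\varphi_1=\varphi$, and
\begin{enumerate}
\item[(L1)] $\varphi_b(gh)=\varphi_b(g)+\varphi_{bg}(h)$ for all $g,h\in L$;
\item[(L2)] $\varphi_b(g)=\varphi_c(g)$ whenever $g$ is trivial on $[b,c]$.
\end{enumerate}
\end{definition}

One should think of $\varphi_b(g)$ as the contribution of $[0,b]$ to $\varphi(g)$. Clearly, the restriction of a local homomorphism to a subgroup is local.

\begin{lemma}\label{lem:local}
Let $\varphi\colon L\to A$ be a homomorphism.
\begin{enumerate}
\item If $L$ is orbit-finite and $\varphi$ is local, then $\varphi=w\circ\theta_L$ for a homomorphism $w$ defined on the whole target of $\theta_L$. In particular, $\varphi$ extends to $\Cl(L)$.
\item If $L$ is closed, then $\varphi$ is local.
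\item If $A=\Q$ and the restriction of $\varphi$ to a finite index subgroup is local, then $\varphi$ is local.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $[u]=[b,c]$ put $\delta(u,g)=\varphi_c(g)-\varphi_b(g)$. By (L1) and (L2), it depends only on the restriction of $g$ to $[u]$. Let $f(u)=\delta(u,k_u)$. If $u\approx v$ and $g\in L$ has the pair of branches $u\to v$, then $gk_v$ agrees with $k_u$ on $[u]$, and so $\delta(u,g)=f(u)-f(v)$. Since $\delta(u,g)=\delta(u0,g)+\delta(u1,g)$, the element $w(u)=f(u0)+f(u1)-f(u)$ depends only on $\bar u$. The sum of $f$ over the leaves of a tree equals $f(\emptyset)$ plus the sum of $w$ over its inner vertices. So for a compatible diagram of $g\in L$ we get
$$\varphi(g)=\sum_i\delta(u_i,g)=\sum_i f(u_i)-\sum_i f(v_i)=w(\theta_L(g)).$$

(2) Choose a representative $\bar b$ in the orbit of each $b\in\D$, and $t_b\in L$ with $bt_b=\bar b$. Put $\varphi_b(g)=\varphi\big((t_b^{-1}gt_{bg})_{<\bar b}\big)$. This satisfies (L1). If $g$ fixes $b$, then $\varphi_b(g)=\varphi(g_{<b})$, which gives (L2).

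(3) We may assume that the finite index subgroup $L'$ is normal. Let $R$ be a transversal, and for $t\in R$ and $g\in L$ write $tg=\gamma(t,g)t'$ with $\gamma(t,g)\in L'$ and $t'\in R$. Put
$$\Phi_b(g)=\frac1{|R|}\sum_{t\in R}\varphi_{bt^{-1}}(\gamma(t,g)).$$
Then $\Phi_0=0$, $\Phi_1=\varphi$, and (L1) holds. Suppose that $g$ is trivial on $[b,c]$, and let $m=|R|$. The element $\gamma(t,g^m)=tg^mt^{-1}$ is trivial on $[bt^{-1},ct^{-1}]$. Hence $m\Phi_b(g)=\Phi_b(g^m)=\Phi_c(g^m)=m\Phi_c(g)$.
\end{proof}

Applying (1) and (2) to the abelianization map, we get the following.

\begin{corollary}\label{cor:ab}
If $E$ is closed and orbit-finite, then $\ker\theta_E=[E,E]$.
\end{corollary}

\section{Subgroups with independent slopes at their fixed points}\label{sec:wide}

Let $L\le F$ have finitely many fixed points $0=x_0<\dots<x_m=1$. The intervals $(x_{i-1},x_i)$ are the \emph{orbitals} of $L$. Let $\sigma\colon L\to\Z^d$ record the binary logarithms of the slopes at the fixed points. There are two coordinates, left and right, for each $x_i\in\D$, and one coordinate for each of the other $x_i$. We put $L^{(n)}=\sigma^{-1}(n\Z^d)$, and we say that $L$ is \emph{$n$-wide} if $\sigma(L)\supseteq n\Z^d$, where $n\ge1$. An overgroup of an $n$-wide group is $n$-wide.

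In this section $L$ is $n$-wide; it need not be finitely generated. Let $\omega$ be an orbital. There are $f_-,f_+\in L$ such that $\sigma(f_-)$ and $\sigma(f_+)$ are $n$ times the basis vectors which correspond to the left end and to the right end of $\omega$. Their powers take every point of $\omega$ into a fixed compact subset. Hence there is a minimal non-empty invariant set $\Lambda_\omega$ which is closed in $\omega$. It accumulates at both ends of $\omega$.

The set $\Lambda_\omega$ has no isolated points. Otherwise it would be discrete by minimality, and $f_-$ would act on it as a translation of $\Z$. But $f_-$ fixes the points near the right end of $\omega$ and moves those near the left end. Moreover, $\Lambda_\omega$ is the only minimal set. Indeed, the translates of a gap accumulate on $\Lambda_\omega$ and their lengths tend to zero, so every orbit closure in $\omega$ contains $\Lambda_\omega$.

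The \emph{cells} of $L$ are the gaps of the sets $\Lambda_\omega$, together with all singletons in $[0,1]$ which lie in no such gap. They form an $L$-invariant partition of $[0,1]$, which depends only on the orbits of $L$. Collapsing each cell to a point turns $[0,1]$ into an interval, and turns $\omega$ into a line $\bo$ on which $L$ acts minimally. For $U\subseteq\bo$, we write $L[U]$ for the group $L[U']$, where $U'$ is the preimage of $U$ in $\omega$.

\begin{definition}
The group $\hL$ consists of all $g\in F$ such that every cell of $L$ has a neighborhood on which $g$ agrees with some element of $L$.
\end{definition}

By compactness $L\le\hL\le\Cl(L)$, so $\hL$ has the same orbitals and cells as $L$. Let
$$S=\prod_\omega\big[\hL[\omega],\hL[\omega]\big].$$
This is a normal subgroup of $\hL$ which depends only on $\hL$. The proof of the next proposition uses the commutator arguments of Higman \cite{Hi} and Epstein \cite{Ep}. Its second step is a form of a known criterion for an action to be locally moving; see \cite{BMRT}.

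\begin{proposition}\label{prop:wide}
Let $L$ be $n$-wide. Then $S\le L$, the group $S$ is perfect and lies in every finite index subgroup of $\hL$, and $\hL^{(n)}/S$ is nilpotent.
\end{proposition}

\begin{proof}
Fix an orbital $\omega$. By minimality, a normal subgroup of $L$ either acts trivially on $\bo$ or has no fixed point there. If $k$ acts on $\bo$ non-trivially and with compact support, let $\ell(k)\in\bo$ be the infimum of its support. An increasing homeomorphism of $\bo$ which commutes with $k$ fixes $\ell(k)$.

\emph{Step 1: $L[\omega]$ has no fixed point in $\bo$.}
The group $[L,L]$ acts non-trivially on $\bo$, since otherwise the fixed set of $f_-$ would be a proper non-empty closed invariant set. Its elements are trivial near every $x_i$.

Let $\omega'$ be another orbital and let $N'$ be the kernel of the action of $L$ on $\omega'$. We claim that $N'$ acts non-trivially on $\bo$. One of $f_-,f_+$ is trivial near both ends of $\omega'$; by symmetry, say $f=f_-$. Choose $k\in[L,L]$ which is non-trivial on $\bo$. After conjugating $k$, we may assume that the points $\ell(k)f^r$, $r\in\Z$, accumulate at the left end of $\bo$. On $\omega'$ the group $\la f,k\ra$ is supported in a compact interval, and some $h\in L$ moves this interval off itself. Then $[f^h,k^{f^r}]\in N'$ for all $r$. If all these commutators were trivial on $\bo$, then $f^h$ would fix all the points $\ell(k)f^r$. This is impossible, as $f^h$ has non-trivial slope at the left end of $\omega$. The claim follows.

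Let $M\le[L,L]$ be normal in $L$ and non-trivial on $\bo$. Since $N'$ has no fixed point in $\bo$, it does not centralize $M$ there. So $M\cap N'\ge[M,N']$ is non-trivial on $\bo$. Starting with $M=[L,L]$ and going through all $\omega'\ne\omega$, we find that the normal subgroup $L[\omega]$ is non-trivial on $\bo$.

\emph{Step 2: for every open interval $U\subseteq\bo$, the group $L[U]$ has no fixed point in $U$.}
Identify $\bo$ with $\mathbb R$, and let $\lambda(p)\le p$ be the infimum of the fixed points of $L[(-\infty,p)]$. Choose a compact interval $C$ whose translates by the powers of $f_-$ cover a neighborhood of $-\infty$. By Step 1, for large $p$ the group $L[(-\infty,p)]$ has no fixed point in $C$, and it is normalized by $f_-$. So $\lambda(p)>-\infty$ for large $p$, and hence, by conjugation, for all $p$.

The map $\lambda$ is non-decreasing and commutes with $L$. By minimality its image is dense and it is nowhere locally constant, so it is a homeomorphism. It fixes $\ell(k)$ for any $k\in L[\omega]$ which is non-trivial on $\bo$. By minimality again, $\lambda$ is the identity. Thus $L[(-\infty,z)]$ can push any point to the left of $z$ arbitrarily close to $z$, and similarly for $L[(z,\infty)]$. Given $z\in U$, take an element of $L[\omega]$ which moves $z$. A suitable conjugate of it by elements of these two groups lies in $L[U]$ and still moves $z$.

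\emph{Step 3: for every cover $\mathcal U$ of $\bo$ by open intervals, the group $S_\omega=[L[\omega],L[\omega]]$ is generated by the groups $[L[U],L[U]]$, $U\in\mathcal U$.}
Let $V$ be an open interval and $z\in V$. Choose $a\in L[V]$ which moves $z$. Then choose $b\in L[V]$ which moves $z$ and whose support is moved off itself by $a$. The commutator $[a,b]$ moves $z$. So $[L[V],L[V]]$ has no fixed point in $V$.

Let $S'$ be the group generated by the groups in question, and fix $z\in U_0\in\mathcal U$. By the above, $S'[(-\infty,z)]$ has no fixed point in $(-\infty,z)$, and similarly on the right of $z$. So $S'$ can move any compact set into $U_0$. Hence every commutator of two elements of $L[\omega]$ is $S'$-conjugate to an element of $[L[U_0],L[U_0]]$, and $S'=S_\omega$.

\emph{Step 4: conclusion.}
Let $g\in\hL$. Cover $\bo$ by intervals $U$ over each of which $g$ agrees with some $h\in L$. For $k\in L[U]$ we then have $k^g=k^h$. By Step 3, $S_\omega$ is normal in $\hL$.

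Let $M$ be any normal subgroup of $\hL[\omega]$ without fixed points in $\bo$. Given $a,b\in\hL[\omega]$, there is $t\in M$ such that $a^t$ and $b$ have disjoint supports. So $a$ and $b$ commute modulo $M$, and $M\ge[\hL[\omega],\hL[\omega]]$. Taking $M=S_\omega$ gives $S=\prod_\omega S_\omega\le L$. We may also take $M=[S_\omega,S_\omega]$, since $S_\omega$ fixes no point $\ell(k)$ and so does not act on $\bo$ as an abelian group. Hence $S$ is perfect. Taking for $M$ a normal subgroup of finite index shows that $S$ lies in every finite index subgroup of $\hL$.

Finally, the kernel of $\sigma$ in $\hL$ is $\prod_\omega\hL[\omega]$. Every element of $\hL[\omega]$ is conjugate in $\hL[\omega]$, and hence congruent modulo $S_\omega$, to elements supported arbitrarily close to either end of $\omega$. So an element of $\hL$ which is trivial near one end of $\omega$ centralizes $\hL[\omega]/S_\omega$. Every element of $\hL^{(n)}$ is the product of a power of $f_-$ and an element which is trivial near the left end of $\omega$. Therefore $\ker\sigma/S$ is central in $\hL^{(n)}/S$, with abelian quotient.
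\end{proof}

\section{Proof of the main theorems}

We use the following standard facts about a finitely generated nilpotent group $N$ (see \cite{Seg}). A subgroup whose image in $N/[N,N]$ has finite index has finite index in $N$. A subgroup which maps onto $N/[N,N]$ equals $N$. Every homomorphism from a finite index subgroup of $N$ to $\Q$ extends to $N$.

The following is the finite version of condition (3) which the algorithm tests.

\begin{definition}\label{def:good}
An orbit-finite group $H$ is \emph{good} if the following hold for every block $J$.
\begin{enumerate}
\item[(G1)] $H^J$ is $n$-wide for some $n$. We take the least such $n$ and put $H^J_*=(H^J)^{(n)}$.
\item[(G2)] If $E$ is closed, $H^J_*\le E\le F_J$ and $H^J$ normalizes $E$, then the image of $H^J_*$ in $E/[E,E]$ has finite index.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:main}
Let $H$ be good and let $J$ be a block of $H$.
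\begin{enumerate}
\item[(a)] There are finitely many groups $L$ with $H^J\le L\le F_J$.
\item[(b)] If $L'$ has finite index in one of these groups, then every homomorphism $L'\to\Q$ is local.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu(J)$ be the number of $\approx$-classes of $H$ which contain a word $u$ with $[u]\subseteq J$. We argue by induction on $\nu(J)$.

If $\nu(J)=0$, then $J$ is a dyadic point, $F_J\cong F\times F$ and $F_J/N_J\cong\Z^2$. By (G1), $H^J$ has finite index in $F_J$, which gives (a). The group $L'$ contains the perfect group $[F_J,F_J]$, so a homomorphism $L'\to\Q$ extends to the closed group $F_J$. Thus (b) follows from Lemma \ref{lem:local}(2).

Let $\nu(J)>0$ and $H^J\le L\le F_J$. Then $L$ is $n$-wide, with $n$ as in (G1). Call a cell of $L$ \emph{special} if it meets $\D$. We first check that the induction hypothesis applies to special cells:
\begin{equation}\label{eq:special}
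\parbox{0.82\textwidth}{every special cell $P$ is a block of $H$, with $\nu(P)<\nu(J)$ and $H^P\le L^P\le F_P$.}
\end{equation}
Since $N_J\le L$, the cells outside $J$ are points, and $L^P=F_P$ for the special ones. If $P\subseteq J$, then $H_P\le H_J\le L$, so $H^P\le L^P$. It remains to consider a gap $P$ of $\Lambda_\omega$, where $\omega\subseteq J$. An element of $H$ which takes a point of $\omega$ into $\omega$ lies in $H_J$, so it preserves $\Lambda_\omega$. Hence the closure $Z$ of $\Lambda_\omega H$ meets $\omega$ exactly in $\Lambda_\omega$, and $P$ is a gap of $Z$. The set $Z$ has no isolated points, so $P$ is a block. If $[u]\subseteq\omega$ and the interior of $[u]$ meets $Z$, then $u$ is not equivalent to any word $v$ with $[v]\subseteq P$. This proves \eqref{eq:special}.

\emph{Step 1: there are finitely many possibilities for $\hL$.}
By Lemmas \ref{lem:blocks} and \ref{lem:closed} we may fix $\Cl(L)$. This determines the cells, and also the germs of elements of $L$ at all non-special cells. Let $P_1,\dots,P_r$ represent the finitely many $H^J$-orbits of special cells. Let $L_{ij}$ be the set of functions in $F$ which agree near $P_i$ with an element of $L$ taking $P_i$ to $P_j$. Since $H^J\le L$, these sets determine the germs of $L$ along all special cells. So they determine $\hL$.

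By induction there are finitely many possibilities for each $L_{ii}=L^{P_i}$. Fix these groups, and let $M_i$ be the normalizer of $L_{ii}$ in $F_{P_i}$. By induction $M_i/L_{ii}$ has finitely many subgroups, so it is finite. The functions in $F$ which take $P_i$ to $P_j$ and conjugate $L_{ii}$ to $L_{jj}$ form at most one coset of $M_i$. The set $L_{ij}$ is either empty or a coset of $L_{ii}$ inside it. So there are finitely many possibilities for $L_{ij}$.

\emph{Step 2: $\hL$ is finitely generated.}
The congruence $\sim_{H^J}$ has finitely many classes, and by induction each $L^{P_i}$ is finitely generated over $H^{P_i}$. So by adding finitely many elements of $L$ to $H^J$, we obtain an orbit-finite group $L_1$ with the same closure and the same sets $L_{ij}$ as $L$. Then $\widehat{L_1}=\hL$.

The irrational points which are cells are dense in the interval of cells. So by compactness, for $g\in\hL$ there are such points $z_1<\dots<z_{m-1}$ and elements $h_i\in L_1$ such that $g$ agrees with $h_i$ near $[z_{i-1},z_i]$, where $z_0=0$ and $z_m=1$. Apply \eqref{eq:cuts}, and then Lemma \ref{lem:cuts} for $L_1$. We find that $\hL$ is generated by $L_1$ and the cuts $y_{<z}$, where $y\in Y$ and $z$ is an irrational cell near which $y$ is trivial. These cuts belong to $\hL$, and there are finitely many of them.

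\emph{Step 3: every homomorphism $\varphi$ from $\Gamma=\hL^{(n)}$ to $\Q$ is local.}
Note that a function in $F$ which agrees near each cell with an element of $\Gamma$ belongs to $\Gamma$.

Let $P=[\alpha,\beta]$ be a special cell. Choose $t_-\in\Gamma_P$ whose slope at $\alpha^-$ generates the cyclic group of all slopes of $\Gamma_P$ at $\alpha^-$. This group is infinite by \eqref{eq:slope}, as $\Gamma$ is orbit-finite by Step 2. Choose $t_+$ in the same way for $\beta^+$. Each $g\in\Gamma_P$ agrees with a unique power $t_-^i$ just to the left of $P$, and with a unique power $t_+^j$ just to the right. Let $g^\circ$ be the function which equals $t_-^i$ on $[0,\alpha]$, $g$ on $P$, and $t_+^j$ on $[\beta,1]$. Then $g^\circ\in\Gamma$, and $g\mapsto g^\circ$ is a homomorphism which depends only on the germ of $g$ along $P$. The element $g(g^\circ)^{-1}$ is trivial near $P$, so
$$g=g^-g^+g^\circ,\qquad g^-\in\Gamma[[0,\alpha)],\quad g^+\in\Gamma[(\beta,1]].$$
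We have $(gh)^-=g^-\cdot g^\circ h^-(g^\circ)^{-1}$, so $g\mapsto\varphi(g^-)$ is a homomorphism on $\Gamma_P$. The formula $\chi(g)=\varphi(g^\circ)$ defines a homomorphism $\chi\colon\Gamma^P\to\Q$ which vanishes on $N_P$. Since $\Gamma^P$ has finite index in $\hL^P=L^P$, the homomorphism $\chi$ is local by induction. For $b\in P\cap\D$ and $g\in\Gamma_P$ put
$$\varphi_b(g)=\varphi(g^-)+\chi_b(g).$$
These maps satisfy (L1) on $\Gamma_P$, and they satisfy (L2) when $b,c\in P$. We claim that
\begin{equation}\label{eq:key}
\parbox{0.82\textwidth}{if $g$ is trivial on an interval which has $b$ as an endpoint and is not contained in the cell of $b$, then $g_{<b}\in\Gamma$ and $\varphi_b(g)=\varphi(g_{<b})$.}
\end{equation}
Write $g=g_{<b}\,g'$. One of the two factors lies in $N_P$, so both lie in $\Gamma^P$. By (L1) and (L2) for $\chi$,
$$\chi_b(g)=\chi_b(g_{<b})+\chi_b(g')=\chi_1(g_{<b})+\chi_0(g')=\chi(g_{<b}).$$
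If the interval lies to the left of $b$, then $g_{<b}=g^-\in N_P$, and $\varphi_b(g)=\varphi(g_{<b})$. If it lies to the right of $b$, then $g'=g^+\in N_P$. In that case $\varphi_b(g)=\varphi(g^-)+\varphi(g^\circ)=\varphi(g)-\varphi(g')=\varphi(g_{<b})$. This proves \eqref{eq:key}.

We make this construction for one cell $P$ in each $\Gamma$-orbit of special cells. For each $Q$ in the orbit of $P$ choose $t_Q\in\Gamma$ with $Qt_Q=P$. For $b\in Q\cap\D$ and $g\in\Gamma$ put
$$\Phi_b(g)=\varphi_{bt_Q}(t_Q^{-1}\,g\,t_{Qg}),$$
and let $\Phi_0=0$ and $\Phi_1=\varphi$. Then (L1) holds. Let $g$ be trivial on $[b,c]$, so that it stabilizes the cells of $b$ and $c$. If these cells coincide, then $\Phi_b(g)=\Phi_c(g)$ by (L2) for $\chi$. If not, then \eqref{eq:key} and the invariance of $\varphi$ under conjugation give $\Phi_b(g)=\varphi(g_{<b})=\varphi(g_{<c})=\Phi_c(g)$. So $\varphi$ is local.

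\emph{Step 4: conclusion.}
Let $S$ be as in Proposition \ref{prop:wide}. By that proposition and Step 2, the group $\Gamma/S$ is finitely generated and nilpotent. The fixed points of $L$ are among those of $H^J$, so $H^J_*\le\Gamma$. Suppose that $H^J_*S$ has infinite index in $\Gamma$. Then some non-zero homomorphism $\varphi\colon\Gamma\to\Q$ vanishes on $H^J_*$. By Step 3 and Lemma \ref{lem:local}(1), it extends to $E=\Cl(\Gamma)$. We have $H^J_*\le E\le F_J$, and $H^J$ normalizes $E$ because it normalizes $\Gamma$. This contradicts (G2).

Hence $H^JS$ has finite index in $\hL$. By Proposition \ref{prop:wide} we have $H^JS\le L\le\hL$, and $S$ depends only on $\hL$. Together with Step 1, this proves (a).

For (b), let $\varphi\colon L'\to\Q$ be a homomorphism. The group $L'$ has finite index in $\hL$. So it contains $S$, and $\varphi$ vanishes on the perfect group $S$. Since $\Gamma/S$ is nilpotent, the restriction of $\varphi$ to $L'\cap\Gamma$ extends to $\Gamma$. This restriction is local by Step 3, and $\varphi$ is local by Lemma \ref{lem:local}(3).
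\end{proof}

For the converse we need to turn overgroups of $H^J$ into overgroups of $H$.

\begin{lemma}\label{lem:induce}
Let $H$ be orbit-finite and let $J$ be a block of $H$. There is a finite index subgroup $F^0_J$ of $F_J$, containing $H^J$, with the following property. The groups between $H^J$ and $F^0_J$ admit an injective inclusion-preserving map to the set of overgroups of $H$ in $F$.
\end{lemma}

\begin{proof}
We may assume that $J=[\alpha,\beta]\subseteq(0,1)$. Let $F^0_J$ consist of the elements of $F_J$ whose slope at $\alpha^-$ is that of some element of $H_J$, and whose slope at $\beta^+$ is that of some, possibly different, element of $H_J$. It has finite index by \eqref{eq:slope}.

For $H^J\le L\le F^0_J$, let $K(L)$ be the set of all $g\in F$ which satisfy two conditions. Near each point outside $JH$, the function $g$ agrees with an element of $H$. Near each translate $Jh$, $h\in H$, it agrees with an element of $h^{-1}LH$. Such a function permutes the translates of $J$. Since these are pairwise equal or disjoint and $H_J\le L$, the set $K(L)$ is a group. It contains $H$ and increases with $L$.

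It suffices to show that $K(L)^J=L$. An element of $K(L)_J$ agrees near $J$ with an element of $LH_J=L$, so it lies in $LN_J=L$. Conversely, let $l\in L$. Choose $h_1,h_2\in H_J$ with the same slopes as $l$ at $\alpha^-$ and at $\beta^+$, respectively. The function which equals $h_1$ on $[0,\alpha]$, $l$ on $J$ and $h_2$ on $[\beta,1]$ belongs to $K(L)$, and it agrees with $l$ near $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that (1), (2) and (3) are all equivalent to $H$ being good. Clearly (1) implies (2).

Assume (2). Then $H$ is orbit-finite by Lemma \ref{lem:orbits}. Let $J$ and $E$ be as in (3), and put $B=H^J\cap E$. The group $B$ is orbit-finite, so $E$ is finitely generated by Lemma \ref{lem:closed}. Suppose that the abelian group $A=E/B[E,E]$ is infinite, and let $E_m$ be the preimage of $m!A$ in $E$. The groups $E_m$ are normalized by $H^J$, and $[H^JE_m:E_m]\le[H^J:B]$. Thus the groups $H^JE_m$ form a descending chain of subgroups of $H^JE$ whose indices are finite and unbounded. Their intersections with $F^0_J$ therefore form a descending chain which does not stabilize. By Lemma \ref{lem:induce}, this contradicts (2). So (3) holds.

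Assume (3), and let $J$ be a block. Let $E$ be the stabilizer in $F$ of all the fixed points of $H^J$. It is closed and $H^J\le E\le F_J$. These finitely many points are rational, so $\sigma(E)$ has finite index in $\Z^d$. By (3), so does $\sigma(H^J)$. This is (G1), and (G2) is a special case of (3). So $H$ is good.

Finally, if $H$ is good, then (1) is Proposition \ref{prop:main}(a) for $J=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We have to decide whether $H=\la X\ra$ is good. First decide whether $H$ is orbit-finite (Lemma \ref{lem:orbits}). Conditions (G1) and (G2) depend only on the orbit of the block $J$. By Lemma \ref{lem:blocks} we compute representatives $J$ and generators of each $H^J$. Then we compute the fixed points of $H^J$ and the lattice $\sigma(H^J)$, and check (G1). If it holds, Schreier's method gives generators of the finite index subgroup $H^J_*$.

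By Lemma \ref{lem:closed} we list the closed overgroups $E$ of $H^J_*$, with generators. Membership in $E$ is decidable, so we can select those which stabilize $J$ and are normalized by $H^J$. By Corollary \ref{cor:ab}, condition (G2) holds if and only if $\theta_E(H^J_*)$ and $\theta_E(E)$ have the same rank for each selected $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Let $H=\la X\ra$. If $H[F,F]\ne F$, then $H$ is maximal exactly when it contains $[F,F]$ and its image in $\Z^2$ has prime index. Containment of $[F,F]$ is decidable by \cite{G1}. So let $H[F,F]=F$. Every maximal subgroup containing $H$ then has infinite index, and so is closed by \cite[Theorem 1.1]{G3}. Hence $H$ is maximal if and only if it is closed and has exactly two closed overgroups, itself included. The closed overgroups can be counted by Lemma \ref{lem:closed}. In view of Theorem \ref{thm:alg}, it remains to decide whether a good group $H$ equals $G=\Cl(H)$.

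Let $J$ be a block of $H$. An element of $H$ which takes a point of $J$ into $J$ stabilizes $J$, and it follows that $G^J=\Cl(H^J)$. With $n$ as in (G1), the group $E=(G^J)^{(n)}$ is closed, and its generators are computable. We claim that $H=G$ if and only if
\begin{equation}\label{eq:equal}
\sigma(H^J)=\sigma(G^J)\quad\text{and}\quad\theta_E(H^J_*)=\theta_E(E)
\end{equation}
for every block $J$. This is a decidable condition, and it is clearly necessary.

Assume \eqref{eq:equal}. We prove $H^J=G^J$ by induction on $\nu(J)$. If $J$ is a point, this follows from the first equality. Otherwise let $L=H^J$. The groups $L$ and $G^J=\Cl(L)$ have the same orbits, and the same germs at non-special cells. For a special cell $P\subseteq J$ we have $L^P=H^P=G^P=(G^J)^P$ by induction, while for $P$ outside $J$ both groups equal $F_P$. Hence $G^J=\hL$. By Proposition \ref{prop:wide}, $S\le H^J_*$ and $E/S$ is nilpotent. The second equality in \eqref{eq:equal} says that $H^J_*$ maps onto $E/[E,E]$, so $H^J_*=E$. Since $E$ contains the kernel of $\sigma$ in $G^J$, the first equality now gives $H^J=G^J$. For $J=[0,1]$ we obtain $H=G$.
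\end{proof}

\end{document}
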